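\documentclass[letterpaper,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\extSn}{\widetilde{\mathcal{S}}_n}
\newcommand{\tsc}{\underline{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sP}{\operatorname{sgn}_{\mathfrak{P}}}
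\newcommand{\sQ}{\operatorname{sgn}_{\mathfrak{Q}}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Hom}{Hom}

\title{Sign insertion and Kazhdan-Lusztig bases of affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Pylyavskyy proved Blasiak's conjecture that, within a two-sided cell of the extended affine symmetric group, the recording word of sign insertion labels the left cells. We lift their theorem from cells to the Kazhdan-Lusztig basis. In the lowest degree where a basis element acts nontrivially on the polynomial module, it acts with rank one, and the two factors are given by its insertion word and its recording word. This yields the cellular filtration by dual Garsia-Procesi modules conjectured by Blasiak. It also shows that, for elements with a common insertion word, the coefficient $\mu(y,w)$ depends only on the two recording words, whatever the two-sided cell. Finally, we prove Blasiak's conjectured duality for the canonical basis of the coinvariant algebra.
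\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Kazhdan and Lusztig \cite{KL} attached to each Coxeter group a basis $\{C_w\}$ of its Hecke algebra. Multiplication by the generators is governed by integers $\mu(y,w)$, the edge weights of a $W$-graph, and cells record which basis elements can be reached from one another. For the symmetric group, the Robinson-Schensted correspondence labels the cells and also identifies their $W$-graphs: if $y$ and $w$ share an insertion tableau, then $\mu(y,w)$ depends only on their recording tableaux.

The cells of affine symmetric groups were determined by Shi \cite{Shi} and Lusztig \cite{Lu85}. They can be computed by the matrix-ball construction of Chmutov, Pylyavskyy, and Yudovina \cite{CPY}, or by the recent growth diagrams of Huang and Zhang \cite{HZ}.

Blasiak \cite{Bl11} studied these cells through a subalgebra $H^+$ of the extended affine Hecke algebra. He found a subquotient $\mathscr R_{1^n}$ of $H^+$ which deforms the coinvariant algebra and is \emph{cellular}, that is, cut out by Kazhdan-Lusztig basis elements. He showed that the Garsia-Procesi modules deform to cellular quotients $\mathscr R_\lambda$ of it. He also defined sign insertion and made several conjectures, three of which concern us. The first says that the recording word of sign insertion labels the left cells in each two-sided cell. The second says that $H^+$ has a cellular filtration whose subquotients are copies of the duals of the $\mathscr R_\lambda$. The third says that the basis of $\mathscr R_{1^n}$ is self-dual. The first is the main theorem of Kim and Pylyavskyy \cite{KP}. The other two involve the numbers $\mu(y,w)$, and to our knowledge they have remained open.

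Here we prove all three, starting from a description of sign insertion that makes no reference to cells. Let $C_w$ act on the polynomial module of $H^+$. We show that the lowest degree in which it is nonzero is the number of bumps in the sign insertion of $w$. In that degree it has rank one. Its image is spanned by the basis element indexed by the insertion word, and the accompanying linear functional depends only on the recording word. These $n!$ functionals form a basis of a deformation of the space of harmonic polynomials, compatible with all the dual Garsia-Procesi modules. As a result, sign insertion identifies $W$-graphs even across different two-sided cells. The precise statements are Theorems \ref{thm:main} and \ref{thm:dual}.

Our tool is a family of elements of the Hecke algebra that carry out sign insertion at $v=0$, where $v$ is the parameter. Bar invariance then turns congruences at $v=0$ into equalities. This way of arguing is borrowed from Kashiwara's theory of crystal and global bases \cite{Ka91}. It needs no positivity and applies to any $W$-graph with the usual star operations and rotations. The duality follows by applying it to the dual $W$-graph.

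Related phenomena are known in other settings. At $v=1$, and without reference to bases, filtrations of projective modules by the homology of Springer fibers appear in work of Kato \cite{Kato}. For quantum affine algebras, Kashiwara \cite{Ka05} compared global bases of level zero modules and Demazure modules. We use neither result. We do not address Blasiak's separate conjectures on $k$-atoms and on the tableaux of Shimozono and Weyman.

Section \ref{sec:not} fixes combinatorial notation, and Section \ref{sec:cells} collects the facts we quote about Hecke algebras. Section \ref{sec:main} recalls sign insertion and states the main theorem. Section \ref{sec:ops} constructs the insertion operators, and Section \ref{sec:proof} uses them to prove the main theorem. Section \ref{sec:dual} treats duality.

\section{Notation and definitions}\label{sec:not}

Fix $n\geq2$ and put $\bN=\{0,1,2,\ldots\}$. The extended affine symmetric group $\extSn$ consists of the bijections $w\colon\bZ\to\bZ$ with $w(i+n)=w(i)+n$. We write $w$ as its window $[w(1),\ldots,w(n)]$. The group is generated by $\Sym_n=\langle s_1,\ldots,s_{n-1}\rangle$ and $\omega=[2,\ldots,n+1]$, and
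\[w\omega=[w(2),\ldots,w(n),w(1)+n].\]
Let $\ell$ be the length function, with $\ell(w\omega)=\ell(w)$. We set
\[\deg w=\frac1n\sum_{i=1}^n(w(i)-i),\qquad D(w)=\{1\leq i\leq n-1\mid w(i)>w(i+1)\},\]
and we let $X$ be the set of $w\in\extSn$ with $D(w)=\emptyset$.

Let $2\leq p\leq n-1$ and suppose that exactly one of $p-1,p$ lies in $D(w)$. The largest and the smallest of $w(p-1),w(p),w(p+1)$ are then adjacent in the window, and exchanging them gives an element $w^*$. This Knuth move is the \emph{star operation centered at $p$}. It is an involution, and $D(w^*)$ contains the other one of $p-1,p$.

Let $\sigma\in\Sym_n$. We give each letter $i$ a label $l_i$ as follows: $l_1=0$, and $l_{i+1}=l_i+1$ if $i+1$ is to the left of $i$, while $l_{i+1}=l_i$ otherwise. The \emph{label word} of $\sigma$ is $l_{\sigma(1)}\cdots l_{\sigma(n)}$. One recovers $\sigma$ from it by standardization, numbering equal labels from left to right. The \emph{cocharge} of $\sigma$ is $\cc(\sigma)=\sum_i l_i=\sum_{i\in D(\sigma^{-1})}(n-i)$. By MacMahon's theorem on the major index,
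\begin{equation}\label{eq:mahon}
\sum_{\sigma\in\Sym_n}q^{\cc(\sigma)}=\prod_{i=1}^n(1+q+\cdots+q^{i-1}).
\end{equation}
Define $\wh\sigma\in\extSn$ by replacing each letter $i$ of $\sigma$ with $i+n(i-1-l_i)$. Then $\deg\wh\sigma=\binom n2-\cc(\sigma)$. We write $\wh\Sym_n=\{\wh\sigma\mid\sigma\in\Sym_n\}$ and $x_0=\wh{\mathrm{id}}$, and we put $\sigma^\circ=[\sigma(2),\ldots,\sigma(n),\sigma(1)]$. The following facts are standard; compare \cite[\S2]{Bl12}.

\begin{lem}\label{lem:hat}
Let $\sigma\in\Sym_n$.
\begin{enumerate}
\item The entries of $\sigma$ and $\wh\sigma$ are in the same relative order. If $|\sigma(i)-\sigma(i+1)|\geq2$, then each letter has the same label in $\sigma$ and $\sigma s_i$, and $\wh{\sigma s_i}=\wh\sigma s_i$. In particular $\sigma\mapsto\wh\sigma$ commutes with star operations.
\item If $\sigma(1)\neq1$, then passing to $\sigma^\circ$ lowers the label of $\sigma(1)$ by one and fixes the other labels, so $\wh{\sigma^\circ}=\wh\sigma\omega$. If $\sigma(1)=1$, then $\wh\sigma\omega\notin\wh\Sym_n$.
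\end{enumerate}
\end{lem}
\begin{proof}
The numbers $i-1-l_i$ weakly increase with $i$, and the labels depend only on the relative positions of consecutive letters. This gives (1). If $a=\sigma(1)\neq1$, then moving $a$ to the end changes $l_a-l_{a-1}$ from $1$ to $0$ and, when $a<n$, changes $l_{a+1}-l_a$ from $0$ to $1$. The last claim holds because every window in $\wh\Sym_n$ contains $1$.
\end{proof}

For a partition $\lambda\vdash n$ with conjugate $\lambda'$, put $\binom n\lambda=n!/\prod_i\lambda_i!$ and $d_\lambda=\sum_j\binom{\lambda'_j}{2}$. Consider the following step on pairs consisting of a word $\bz a$, with last letter $a\in\bN$, and a partition $\nu\subseteq\lambda$:
\begin{equation}\label{eq:cat}
(\bz a,\nu)\longmapsto
\begin{cases}
(\bz,\nu^+)&\text{if adding a box to row $a+1$ of $\nu$ gives a partition $\nu^+\subseteq\lambda$},\\
((a+1)\bz,\nu)&\text{otherwise}.
\end{cases}
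\end{equation}
Let $\Cat(\lambda)$ be the set of $\sigma\in\Sym_n$ such that these steps, started at the label word of $\sigma$ and the empty partition, reach $(\emptyset,\lambda)$. By \cite[Theorem 3.8]{Bl12}, this happens exactly when the insertion tableau of $\sigma$ is $\lambda$-catabolizable. The $\lambda$-catabolizable standard tableaux are in shape-preserving bijection with the semistandard tableaux of content $\lambda$ \cite{La,SW}. Hence
\begin{equation}\label{eq:count}
\#\Cat(\lambda)=\binom n\lambda.
\end{equation}

\begin{example}
The permutation $\sigma=3142$ has label word $1010$. Thus $\cc(\sigma)=2$ and $\wh\sigma=[7,1,12,6]$. For $\lambda=(2,2)$ the steps \eqref{eq:cat} produce the partitions $(1),(1,1),(2,1),(2,2)$, so $\sigma\in\Cat(\lambda)$.
\end{example}

\section{Cells, star operations, and the polynomial module}\label{sec:cells}

Let $\cA=\bZ[v,v^{-1}]$ and $[2]=v+v^{-1}$, and let $a\mapsto\bar a$ be the involution $v\mapsto v^{-1}$ of $\cA$. Let $H$ be the Hecke algebra of $\extSn$ over $\cA$. We write $T_i=T_{s_i}$ and $\omega=T_\omega$, so that $(T_i+v)(T_i-v^{-1})=0$ and $\omega T_i=T_{i+1}\omega$, with indices modulo $n$. The algebra is graded by $\deg$.

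The Kazhdan-Lusztig basis element $C_w$ is the bar-invariant element of $T_w+\sum_{y<w}v\bZ[v]T_y$. Put $C_i=C_{s_i}=T_i+v$. For $y<w$, let $\mu(y,w)=\mu(w,y)$ be the coefficient of $vT_y$ in $C_w$, and let $\mu$ be zero on all other pairs. Then $\mu(w,ws_i)=1$, and $\mu(y,w)=0$ unless $\deg y=\deg w$ and $\ell(y)-\ell(w)$ is odd. We use the following facts from \cite[\S\S2 and 4]{KL}, where $1\leq i,j\leq n-1$.

\begin{enumerate}[label=(K\arabic*)]
\item We have $C_w\omega=C_{w\omega}$. If $i\in D(w)$ then $C_wC_i=[2]C_w$, and otherwise $C_wC_i=\sum_{y:\,i\in D(y)}\mu(y,w)C_y$. The left ideal $HC_i$ is spanned by the $C_w$ with $i\in D(w)$.
\item Suppose $|i-j|=1$, $D(w)\cap\{i,j\}=\{i\}$, and $D(y)\cap\{i,j\}=\{j\}$. Then $\mu(y,w)$ is $1$ if $y=w^*$ and $0$ otherwise. Here the star operation is centered at $\max(i,j)$.
\item The set $D(w)$ is constant on left cells. Each star operation, where defined, and right multiplication by $\omega$ preserve $\mu$. They map each left cell bijectively onto a left cell in the same two-sided cell.
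\end{enumerate}

The preorder $\leq_L$ is generated by declaring $y\leq_Lw$ when $C_y$ occurs in $hC_w$ for some $h\in H$. The two-sided cells $\tsc_\lambda$ are indexed by partitions of $n$, where $\tsc_\lambda$ contains the longest element $w_\lambda$ of $\Sym_{\lambda'}=\Sym_{\lambda'_1}\times\Sym_{\lambda'_2}\times\cdots$. The cell $\tsc_\lambda$ consists of $\binom n\lambda$ left cells \cite{Shi,Lu85}, and $X_\lambda=X\cap\tsc_\lambda$ is one of them \cite{LX}.

Let $H^+$ be the subalgebra generated by $T_1,\ldots,T_{n-1}$ and $\omega$. It is spanned by the $C_w$ whose windows have positive entries. The Bernstein elements
\[Y_i=T_{i-1}^{-1}\cdots T_1^{-1}\,\omega\,T_{n-1}\cdots T_i\qquad(1\leq i\leq n)\]
commute and have degree one, and symmetric polynomials in them are central. The elements $Y^\alpha T_\sigma$ with $\sigma\in\Sym_n$ form a basis of $H$ as $\alpha$ runs over $\bZ^n$, and of $H^+$ as $\alpha$ runs over $\bN^n$. See \cite[\S3]{Lu89} and \cite[\S\S2 and 4]{Bl11}.

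The antispherical module is the graded left module $\cN=H/\sum_{i=1}^{n-1}HC_i$. Let $\one$ be the image of $1$. By (K1), the elements $N_x=C_x\one$ with $x\in X$ form a basis of $\cN$, and $C_w\one=0$ for $w\notin X$. The \emph{polynomial module} is $\cP=H^+\one=\bigoplus_{d\geq0}\cP_d$. It is free of rank one over $\cA[Y_1,\ldots,Y_n]$, and the annihilator of $\one$ in $H^+$ is $\sum_iH^+C_i$.

Let $Z$ be the set of symmetric polynomials in the $Y_i$ with no constant term. Then $\cP/Z\cP$ is a free $\cA$-module whose Hilbert series is the right side of \eqref{eq:mahon}. We set
\[\cE=\Hom_\cA(\cP/Z\cP,\cA)=\bigoplus_d\cE_d,\]
where $\cE_d$ consists of the functionals supported on $\cP_d$. This is a right $H^+$-module by $(\phi h)(f)=\phi(hf)$. By \eqref{eq:mahon}, $\cE_d$ is free of rank $\#\{\sigma\mid\cc(\sigma)=d\}$.

When we set $v=1$, we also extend scalars to $\bQ$. Then $\cP$ becomes $\bQ[Y_1,\ldots,Y_n]$, with the permutation action of $\Sym_n$ twisted by sign. Let $R_\lambda=\bQ[Y]/I_\lambda$ be the Garsia-Procesi module \cite{GP}, a quotient of the coinvariant algebra of dimension $\binom n\lambda$. Identify a polynomial $G$ with the functional $f\mapsto(f(\partial)G)(0)$, and let $G_\lambda$ be the product of the Vandermonde determinants in the blocks of variables permuted by $\Sym_{\lambda'}$. Bergeron and Garsia \cite{BG} proved the following.

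\begin{enumerate}[label=(BG)]
\item The space $R_\lambda^*$ of functionals vanishing on $I_\lambda$ is spanned by the derivatives, of all orders, of the $\Sym_n$-translates of $G_\lambda$.
\end{enumerate}

\section{Sign insertion and the main theorem}\label{sec:main}

We describe Blasiak's algorithm \cite[Algorithm 9.7]{Bl11} in the conventions of \cite{KP}. A \emph{state} is a pair $(u,p)$ with $u\in\extSn$, $1\leq p\leq n$, and $u(1)<\cdots<u(p)$. The sign insertion of $w$ starts at $(w,1)$ and repeats the following step while $p<n$.
\begin{enumerate}[label=\textbullet]
\item If $p\notin D(u)$, go to $(u,p+1)$.
\item If $p\in D(u)$, let $m$ be minimal with $u(m)>u(p+1)$. Remove $u(p+1)$ from its place, put it in place of $u(m)$, and append $u(m)+n$ to the window. Call the result $u'$ and go to $(u',p)$. This is a \emph{bump at level $p$}.
\end{enumerate}
The smallest entry of the window never changes, and a bump lowers $u(1)+\cdots+u(p)$. Hence the process ends. The final element is the \emph{insertion word} $\sP(w)\in X$.

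Let $c(w)=(c_1,\ldots,c_{n-1})$ count the bumps at each level, and let $b(w)=\sum_pc_p$. The \emph{recording word} is $\sQ(w)=(q_1,\ldots,q_n)$, where $q_1=1$ and $q_{p+1}=q_p+c_p+1$. It carries the same information as $c(w)$.

\begin{example}
For $w=[2,1,4,3]$, a bump at level $1$ gives $[1,4,3,6]$, and a bump at level $2$ then gives $\sP(w)=[1,3,6,8]$. Thus $c(w)=(1,1,0)$ and $\sQ(w)=(1,3,5,6)$.
\end{example}

We need a precise form of \cite[Lemma 4.2]{KP}.

\begin{lem}\label{lem:bump}
Let $(u,p)\to(u',p)$ be a bump. There are elements $u=u_p,u_{p-1},\ldots,u_1$ such that $k\in D(u_k)$ for all $k$, the star operation centered at $k$ takes $u_k$ to $u_{k-1}$ for $2\leq k\leq p$, and $u'=u_1\omega$.
\end{lem}
\begin{proof}
Define $u_k$ by replacing the first $p+1$ entries of $u$ with
\begin{align*}
&u(1),\ldots,u(k),\ u(p+1),\ u(k+1),\ldots,u(p)&&\text{if }k\geq m,\\
&u'(1),\ldots,u'(k-1),\ u(m),\ u'(k),\ldots,u'(p)&&\text{if }k\leq m.
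\end{align*}
The two formulas agree for $k=m$. In positions $k-1,k,k+1$, the passage from $u_k$ to $u_{k-1}$ has pattern $231\to213$ if $k>m$, and $132\to312$ if $k\leq m$.
\end{proof}

\begin{lem}\label{lem:basic}
The map $w\mapsto(\sP(w),c(w))$ is injective, and $\deg\sP(w)=\deg w+b(w)$. For $\sigma\in\Sym_n$ we have $\sP(\wh\sigma)=x_0$ and $b(\wh\sigma)=\cc(\sigma)$. In particular the $n!$ vectors $c(\wh\sigma)$ are distinct.
\end{lem}
\begin{proof}
By Lemma \ref{lem:bump}, $c(w)$ determines a sequence of injective operations taking $w$ to $\sP(w)$, and each bump raises the degree by one. By Lemma \ref{lem:hat}, the insertion of $\wh\sigma$ stays in $\wh\Sym_n$, because $\omega$ is applied only to elements $u_1$ with $u_1(1)>u_1(2)$. Since $\wh\Sym_n\cap X=\{x_0\}$, it ends at $x_0$. Comparing degrees gives $b(\wh\sigma)$.
\end{proof}

For $k\in\bZ$, let $F_k\subseteq H$ be the span of the $C_w$ with $\deg\sP(w)\geq k$. For $x\in X$ of degree $k$, let $M_x\subseteq F_k/F_{k+1}$ be the span of the images of the $C_w$ with $\sP(w)=x$. We can now state our main result.

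\begin{thm}\label{thm:main}
For each $w\in\extSn$ there is a unique $\sigma_w\in\Sym_n$ with $\sQ(w)=\sQ(\wh{\sigma_w})$. There is an $\cA$-basis $\{\Delta_\sigma\}_{\sigma\in\Sym_n}$ of $\cE$ such that the following hold.
\begin{enumerate}
\item For every $w\in\extSn$ we have $C_w\cP_d=0$ for $d<b(w)$, and
\[C_wf=\Delta_{\sigma_w}(f)\,N_{\sP(w)}\qquad\text{for all }f\in\cP_{b(w)}.\]
\item The map $w\mapsto(\sP(w),\sigma_w)$ is a bijection from $\tsc_\lambda$ onto $X_\lambda\times\Cat(\lambda)$. The left cells correspond to the sets $X_\lambda\times\{\sigma\}$. For any $y\leq_Lw$ in $\extSn$, either $b(y)>b(w)$ or $\sQ(y)=\sQ(w)$.
\item Each $F_k$ is a right $H^+$-submodule of $H$, and $F_k/F_{k+1}=\bigoplus_{\deg x=k}M_x$ as $H^+$-modules. For $x\in X_\lambda$, the map $C_w\mapsto\Delta_{\sigma_w}$ is an isomorphism from $M_x$ onto the submodule
\[\cE_\lambda=\bigoplus_{\sigma\in\Cat(\lambda)}\cA\Delta_\sigma\subseteq\cE.\]
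At $v=1$ this submodule becomes $R_\lambda^*$.
\item If $b(y)=b(w)$ or $\sP(y)=\sP(w)$, then
\[\mu(y,w)=\begin{cases}
\mu(\sP(y),\sP(w))&\text{if }\sQ(y)=\sQ(w),\\
\mu(\wh{\sigma_y},\wh{\sigma_w})&\text{if }\sP(y)=\sP(w),\\
0&\text{otherwise}.
\end{cases}\]
\end{enumerate}
\end{thm}

\begin{rmk}
The description of left cells in (2) is the theorem of Kim and Pylyavskyy \cite[Theorem 4.4]{KP}, conjectured in \cite[Conjecture 9.17(b)]{Bl11}. The existence of $\sigma_w$ and the appearance of $\Cat(\lambda)$ can also be extracted from \cite[\S7]{KP} and \cite{La}. Our proofs do not use the results of \cite{KP}.
\end{rmk}

The fiber of $\sP$ over $x_0$ is $\wh\Sym_n$, so $M_{x_0}\cong\cE$. This is Blasiak's $\mathscr R_{1^n}$. He works with left modules. The anti-automorphism $T_i\mapsto T_{n-i}$, $\omega\mapsto\omega$ translates his setting into ours, and his affine words are then our windows read backwards. The filtration conjectured in \cite[\S9]{Bl11} takes the following form.

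\begin{cor}\label{cor:filt}
List the elements of $X$ with positive window entries as $x_1,x_2,\ldots$, in weakly increasing order of degree. Let $J_r$ be the span of the $C_w$ with $\sP(w)\in\{x_r,x_{r+1},\ldots\}$. Then $H^+=J_1\supset J_2\supset\cdots$ are right ideals of $H^+$. If $x_r\in\tsc_\lambda$, then $C_w\mapsto C_{\wh{\sigma_w}}$ is an isomorphism from $J_r/J_{r+1}$ onto the cellular submodule of $\mathscr R_{1^n}$ with basis $\{C_{\wh\sigma}\mid\sigma\in\Cat(\lambda)\}$.
\end{cor}
\begin{proof}
There are finitely many positive windows of each degree. Sign insertion preserves the smallest entry of the window, so $J_1=H^+$. Now apply Theorem \ref{thm:main}(3) to each $x_r$ and to $x_0$.
\end{proof}

Corollary \ref{cor:dual} identifies this submodule, together with its basis, as the dual of $\mathscr R_\lambda$.

\begin{example}
The fiber of $\sP$ over $[1,3,6,8]\in\tsc_{(2,2)}$ is the first column below.
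\[\begin{array}{|c|c|c|c|}
\hline
w&\sQ(w)&\sigma_w&\wh{\sigma_w}\\ \hline
{[2,1,4,3]}&(1,3,5,6)&3142&[7,1,12,6]\\
{[2,4,1,3]}&(1,2,5,6)&3412&[7,12,1,6]\\
{[4,1,3,6]}&(1,3,4,5)&4123&[12,1,6,11]\\
{[1,4,3,6]}&(1,2,4,5)&1423&[1,12,6,11]\\
{[1,4,6,3]}&(1,2,3,5)&1243&[1,6,12,11]\\
{[1,3,6,8]}&(1,2,3,4)&1234&[1,6,11,16]\\ \hline
\end{array}\]
The last column lies in $\tsc_{(1,1,1,1)}$. The entries of $w$ and $\wh{\sigma_w}$ need not be in the same relative order, yet the two columns carry the same $W$-graph.
\end{example}

\section{Graph modules and insertion operators}\label{sec:ops}

\subsection{Graph modules}
Call $B\subseteq\extSn$ \emph{closed} if it is stable under star operations and contains $u\omega$ whenever $u\in B$ and $1\in D(u)$. By Lemma \ref{lem:bump}, sign insertion never leaves a closed set. Both $\extSn$ and $\wh\Sym_n$ are closed.

\begin{defn}\label{def:graph}
A \emph{graph module} on a closed set $B$ is a right $H^+$-module with an $\cA$-basis $\{m_w\}_{w\in B}$ satisfying the following for $1\leq i,j\leq n-1$.
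\begin{enumerate}[label=(\alph*)]
\item If $i\in D(w)$ then $m_wC_i=[2]m_w$. Otherwise $m_wC_i$ is a $\bZ$-linear combination of elements $m_y$ with $i\in D(y)$ and $\deg y=\deg w$.
\item If $|i-j|=1$ and $D(w)\cap\{i,j\}=\{i\}$, then $m_wC_j-m_{w^*}$ is a combination of elements $m_y$ with $i,j\in D(y)$. Here the star operation is centered at $\max(i,j)$.
\item We have $m_w\omega=m_{w\omega}$ if $w\omega\in B$, and $m_w\omega=0$ otherwise.
\end{enumerate}
\end{defn}

By (K1) and (K2), $H$ is a graph module on $\extSn$.

\subsection{Sign insertion at $v=0$}
Let $\cO\subset\bQ(v)$ be the local ring of functions regular at $v=0$. Note that $1/[2]\in v\cO$. For $c\in\bN^{n-1}$ we define elements of $\bQ(v)\otimes H^+$ by
\begin{gather*}
e_i=C_i/[2],\qquad\kappa_k=e_kC_{k-1}(1-e_k),\qquad\beta_p=e_p\kappa_p\kappa_{p-1}\cdots\kappa_2\,\omega,\\
h_c=\beta_1^{c_1}(1-e_1)\,\beta_2^{c_2}(1-e_2)\cdots\beta_{n-1}^{c_{n-1}}(1-e_{n-1}).
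\end{gather*}
Here $\beta_1=e_1\omega$. The element $h_c$ is homogeneous of degree $\sum_pc_p$.

\begin{lem}\label{lem:crystal}
Given a graph module on $B$, let $\cL=\bigoplus_{w\in B}\cO m_w$. For $w\in B$ we have $m_wh_c\in m_{\sP(w)}+v\cL$ if $c=c(w)$, and $m_wh_c\in v\cL$ otherwise.
\end{lem}
\begin{proof}
Let $\cL_i$ be the $\cO$-span of the $m_y$ with $i\in D(y)$, and write $\equiv$ for congruence modulo $v\cL$. By (a), $m_ue_i=m_u$ if $i\in D(u)$, and $m_ue_i\in v\cL_i$ otherwise. So $e_i$ maps $\cL$ into $\cL_i$, and $1-e_i$ preserves $\cL$ and kills $\cL_i$.

Let $k\in D(u)$. If also $k-1\in D(u)$, then $m_uC_{k-1}(1-e_k)=[2]m_u(1-e_k)=0$. If not, then (b) gives
\[m_u\kappa_k=m_uC_{k-1}(1-e_k)=m_{u^*}(1-e_k)\equiv m_{u^*}.\]
Thus $C_{k-1}(1-e_k)$ maps $\cL_k$ into $\cL$. It follows that every $\kappa_k$ and every $\beta_p$ preserves $\cL$.

Now let $(u,p)$ be a state with $u\in B$ and $p<n$. If $p\notin D(u)$, then $m_u\beta_p\equiv0$ and $m_u(1-e_p)\equiv m_u$. If $p\in D(u)$, then $m_u(1-e_p)=0$, and $m_u\beta_p\equiv m_{u'}$ by Lemma \ref{lem:bump} and (c). Apply the factors $\beta_p$ and $1-e_p$ of $h_c$ to $m_w$ from left to right. Modulo $v\cL$ they follow the sign insertion of $w$, and the first factor that disagrees with it gives zero.
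\end{proof}

\subsection{An integral version}
The elements $h_c$ have denominators. To work over $\cA$ we use a second family, which is only triangular. Put
\[\theta_p=vT_pT_{p-1}\cdots T_1\omega,\qquad g_c=\theta_1^{c_1}\theta_2^{c_2}\cdots\theta_{n-1}^{c_{n-1}}\in H^+.\]

\begin{lem}\label{lem:integral}
For $w\in\extSn$ we have $C_wg_c\one=N_{\sP(w)}$ if $c=c(w)$, and $C_wg_c\one=0$ if $c$ is lexicographically smaller than $c(w)$.
\end{lem}
\begin{proof}
Let $U_p=\sum_{1\leq i<p}HC_i$, so that $\cN=H/U_n$. For $i<p$ the braid relations give $T_i\,(T_p\cdots T_1)=(T_p\cdots T_1)\,T_{i+1}$, so $\theta_p$ commutes with $C_i$. Hence $U_r\theta_p\subseteq U_r$ whenever $r\leq p$.

We claim that $C_u\theta_p\in C_{u'}+U_p$ for each bump $(u,p)\to(u',p)$. Take $u_k$ as in Lemma \ref{lem:bump}, and let $V_k=\sum_{k<i\leq p}HC_i$. We show by descending induction on $k$ that
\[vC_uT_p\cdots T_k\in C_{u_k}+V_k.\]
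For $k=p$ this holds because $C_uT_p=v^{-1}C_u$. For the inductive step, $T_{k-1}$ commutes with $C_i$ for $k<i\leq p$, so it preserves $V_k$. Moreover, by (K1) and (K2),
\[C_{u_k}T_{k-1}=C_{u_k}C_{k-1}-vC_{u_k}\in C_{u_{k-1}}+HC_k.\]
This completes the induction. The claim follows from the case $k=1$, since $V_1\omega=U_p$.

Applying the claim to each bump in turn proves the first assertion. For the second, let $p$ be the first index where $c$ and $c(w)$ differ. Then $C_w\theta_1^{c_1}\cdots\theta_p^{c_p}\in C_u+U_p$, where the state $(u,p)$ is followed by another bump. So $p\in D(u)$ and this element lies in $U_{p+1}$, which the remaining factors preserve.
\end{proof}

\subsection{Lowest terms}
Given a graph module on $B$ and elements $w\in B$ and $x\in B\cap X$, define a functional on $\cP$ by
\[\phi_{w,x}(h\one)=\text{the coefficient of $m_x$ in $m_wh$}\qquad(h\in H^+).\]
This is well defined because, by (a), $m_x$ occurs in no element of the form $mC_i$.

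\begin{thm}\label{thm:low}
For each $w\in\extSn$ there is a unique $\sigma_w\in\Sym_n$ with $c(w)=c(\wh{\sigma_w})$. There are elements $\Delta_\sigma\in\cE_{\cc(\sigma)}$ forming an $\cA$-basis of $\cE$ such that, in every graph module and for all $d\leq b(w)$,
\[\phi_{w,x}|_{\cP_d}=\begin{cases}\Delta_{\sigma_w}&\text{if }d=b(w)\text{ and }x=\sP(w),\\0&\text{otherwise}.\end{cases}\]
\end{thm}
\begin{proof}
Let $\Delta_\sigma$ be the restriction to $\cP_{\cc(\sigma)}$ of $\phi_{\wh\sigma,x_0}$, computed in the graph module $H$. Let $S(d)=\{\sigma\in\Sym_n\mid\cc(\sigma)=d\}$. We prove two statements by induction on $d$. The first is that $\{\Delta_\sigma\}_{\sigma\in S(d)}$ is a basis of $\cE_d$. The second is that, in every graph module and whenever $b(w)\geq d$,
\begin{equation}\label{eq:ind}
\phi_{w,x}|_{\cP_d}=\sum_{\sigma\in S(d)}\varepsilon_\sigma\Delta_\sigma,\qquad
\varepsilon_\sigma=\begin{cases}1&\text{if }c(w)=c(\wh\sigma)\text{ and }x=\sP(w),\\0&\text{otherwise}.\end{cases}
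\end{equation}
By Lemma \ref{lem:basic}, the sum is zero when $b(w)>d$. Assume both statements in degrees below $d$. Let $b(w)\geq d$ and write $\phi=\phi_{w,x}|_{\cP_d}$.

\emph{Step 1: $\phi\in\cE_d$.} The degree $d$ part of $Z\cP$ is spanned by elements $hz\one$ with $z\in Z$ and $h\in H^+$ homogeneous and $\deg h<d$. By induction, $\phi_{w,x'}(h\one)=0$ for every $x'\in B\cap X$. So $m_wh$ is a combination of elements $m_y$ with $D(y)\neq\emptyset$. If $i\in D(y)$, then $[2]m_yz=m_yzC_i$ because $z$ is central, and hence $m_x$ does not occur in $m_yz$. Therefore $\phi(hz\one)=0$. In particular $\Delta_\sigma\in\cE_d$ for $\sigma\in S(d)$.

\emph{Step 2: the basis.} Consider the map $\cE_d\to\cA^{S(d)}$ sending $\psi$ to $(\psi(g_{c(\wh\tau)}\one))_{\tau\in S(d)}$. By Lemmas \ref{lem:basic} and \ref{lem:integral}, it sends the $\Delta_\sigma$ to the rows of a unitriangular matrix. It is thus a surjection between free modules of the same finite rank, hence an isomorphism. So the $\Delta_\sigma$ with $\sigma\in S(d)$ form a basis of $\cE_d$.

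\emph{Step 3: bar invariance.} Write $\phi=\sum_\sigma a_\sigma\Delta_\sigma$ with $a_\sigma\in\cA$. The module $\cP_d$ is spanned by elements $g\one$, where $g$ is a monomial in $C_1,\ldots,C_{n-1},\omega$. By (a) and (c), $\phi$ and all the $\Delta_\sigma$ take bar-invariant values on these elements. Hence also $\phi=\sum_\sigma\bar a_\sigma\Delta_\sigma$, and so $\bar a_\sigma=a_\sigma$.

\emph{Step 4: evaluation at $v=0$.} Extend scalars to $\bQ(v)$. For $\sigma,\tau\in S(d)$, Lemma \ref{lem:crystal} gives
\[\Delta_\sigma(h_{c(\wh\tau)}\one)\in\delta_{\sigma,\tau}+v\cO,\qquad\phi(h_{c(\wh\tau)}\one)\in\varepsilon_\tau+v\cO.\]
The matrix on the left is invertible over $\cO$ and is the identity modulo $v$. Therefore $a_\sigma\in\varepsilon_\sigma+v\cO$. A bar-invariant Laurent polynomial that is regular at $0$ is constant, so $a_\sigma=\varepsilon_\sigma$. This proves \eqref{eq:ind} and completes the induction.

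Finally, take any $w\in\extSn$, and apply \eqref{eq:ind} in $H$ with $d=b(w)$ and $x=\sP(w)$. The left side is nonzero by Lemma \ref{lem:integral}. Hence $c(w)=c(\wh\sigma)$ for some $\sigma$, which is unique by Lemma \ref{lem:basic}.
\end{proof}

As a consequence, the star operations and rotations on a fiber of $\sP$ force all the other edges.

\begin{cor}\label{cor:unique}
Suppose that $\sP$ is constant on a closed set $B$. For any graph module on $B$, the map $m_w\mapsto\Delta_{\sigma_w}$ is an embedding of $H^+$-modules into $\cE$. In particular there is at most one graph module on $B$.
\end{cor}
\begin{proof}
Let $x$ be the common insertion word. By construction, the linear map $m_w\mapsto\phi_{w,x}$ is a homomorphism of right $H^+$-modules into $\Hom_\cA(\cP,\cA)$. By (a) and (c), $\phi_{w,x}$ is supported in degree $\deg x-\deg w=b(w)$, so it equals $\Delta_{\sigma_w}$. The permutations $\sigma_w$ with $w\in B$ are distinct by Lemma \ref{lem:basic}.
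\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In the graph module $H$, the number $\phi_{w,x}(f)$ is the coefficient of $N_x$ in $C_wf$. Thus Theorem \ref{thm:low} gives the existence of $\sigma_w$ and part (1) of Theorem \ref{thm:main}. For the other parts, put $\Sigma_\lambda=\{\sigma_w\mid w\in\tsc_\lambda\}$ and let $\cE'_\lambda$ be the span of the $\Delta_\sigma$ with $\sigma\in\Sigma_\lambda$. We first prove (2) and (3) with $\Sigma_\lambda$ in place of $\Cat(\lambda)$, and then show that the two sets agree.

\subsection{Left cells}\label{sec:left}
The argument here is that of Vogan's generalized $\tau$-invariant \cite{Vo}. Let $\Gamma\subseteq\tsc_\lambda$ be a left cell, and run sign insertion on all its elements at once. By Lemma \ref{lem:bump} and (K3), at every stage the current elements form a left cell in $\tsc_\lambda$. They share a descent set, so they all take the same next step. Hence $\sQ$ is constant on $\Gamma$, and $\sP$ maps $\Gamma$ bijectively onto a left cell, which must be $X_\lambda$.

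Since sign insertion is injective, no element of $\tsc_\lambda\setminus\Gamma$ has the same recording word as $\Gamma$. Thus $\tsc_\lambda\to X_\lambda\times\Sigma_\lambda$ is a bijection under which the left cells are the sets $X_\lambda\times\{\sigma\}$. In particular $\#\Sigma_\lambda=\binom n\lambda$.

\subsection{Two filtrations}\label{sec:filt}
Write $L_w$ for the map $\cP\to\cN$ given by $f\mapsto\Delta_{\sigma_w}(f)N_{\sP(w)}$. The maps $L_w$ are linearly independent by Lemma \ref{lem:basic}.

Let $F'_k$ be the set of $h\in H$ with $h\cP\subseteq\bigoplus_{j\geq k}\cN_j$. It is a right $H^+$-submodule, and $F_k\subseteq F'_k$ by part (1). For $h\in F'_k$, let $\pi_k(h)$ send $f\in\cP$ to the degree $k$ component of $hf$. Then
\[\pi_k\colon F'_k\to\Hom_\cA(\cP,\cN_k)\]
is a homomorphism of right $H^+$-modules with kernel $F'_{k+1}$. By part (1), $\pi_k(C_w)=L_w$ when $\deg\sP(w)=k$. Linear independence now shows that an element of $F_k\setminus F_{k+1}$ cannot lie in $F'_{k+1}$. Every nonzero element of $H$ lies in $F_k\setminus F_{k+1}$ for some $k$, so $F_k=F'_k$ for all $k$.

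Thus $\pi_k$ embeds $F_k/F_{k+1}$ into $\Hom_\cA(\cP,\cN_k)$. The preimage of the submodule $\Hom_\cA(\cP,\cA N_x)$ is $M_x$. So $M_x$ is a submodule, and $C_w\mapsto\Delta_{\sigma_w}$ embeds it into $\cE$. For $x\in X_\lambda$ the image is $\cE'_\lambda$, by \S\ref{sec:left}. Taking $x=x_0$, we find that
\begin{equation}\label{eq:action}
\Delta_\sigma C_i=\begin{cases}[2]\Delta_\sigma&\text{if }i\in D(\sigma),\\ \sum_{\tau:\,i\in D(\tau)}\mu(\wh\tau,\wh\sigma)\Delta_\tau&\text{otherwise},\end{cases}
\qquad
\Delta_\sigma\omega=\begin{cases}\Delta_{\sigma^\circ}&\text{if }\sigma(1)\neq1,\\0&\text{otherwise}.\end{cases}
\end{equation}
Comparing \eqref{eq:action} with the action on $M_x$ also shows that $D(\sigma_w)=D(w)$.

For the left preorder, let $K_d$ be the left ideal of those $h\in H$ that kill $\cP_j$ for all $j<d$. Restriction to $\cP_d$ is a homomorphism of left $H$-modules $K_d\to\Hom_\cA(\cP_d,\cN)$ with kernel $K_{d+1}$. It sends $C_w$ to $L_w$ when $b(w)=d$. As above, it follows that $K_d$ is spanned by the $C_w$ with $b(w)\geq d$. If $b(w)=d$ and $h\in H$, then $hC_w$ lies in $K_d$ and restricts to $f\mapsto\Delta_{\sigma_w}(f)\,hN_{\sP(w)}$. So each $C_y$ occurring in $hC_w$ satisfies $b(y)>b(w)$ or $\sigma_y=\sigma_w$. This relation between $y$ and $w$ is transitive, which proves the last claim of part (2).

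\subsection{Garsia-Procesi modules}\label{sec:GP}
Let $\zeta=\sigma_{w_\lambda}\in\Sigma_\lambda$. At $v=1$ the element $C_{w_\lambda}$ is the sum of the elements of $\Sym_{\lambda'}$, so it acts on $\bQ[Y]$ by antisymmetrization over $\Sym_{\lambda'}$. This operator vanishes in degrees below $d_\lambda$. In degree $d_\lambda$ it is a nonzero multiple of $f\mapsto(f(\partial)G_\lambda)\,G_\lambda$.

The basis elements $\Delta_\zeta$ and $N_{\sP(w_\lambda)}$ remain nonzero at $v=1$. Comparing with part (1), we get
\begin{equation}\label{eq:zeta}
\cc(\zeta)=b(w_\lambda)=d_\lambda,
\end{equation}
and $\Delta_\zeta$ specializes to a nonzero multiple of $G_\lambda$. Since $\cE'_\lambda$ is a submodule, its specialization is stable under $\Sym_n$ and under the $Y_i$, which act as partial derivatives. By (BG) it contains $R_\lambda^*$. Both spaces have dimension $\binom n\lambda$, so they are equal.

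\subsection{Catabolizability}
The next lemma completes the proof of parts (2) and (3). Its proof adapts Blasiak's decomposition of the steps \eqref{eq:cat} into elementary moves \cite[\S3]{Bl12}.

\begin{lem}
We have $\Sigma_\lambda=\Cat(\lambda)$.
\end{lem}
\begin{proof}
Since $\cE'_\lambda$ is a submodule, \eqref{eq:action} and Lemma \ref{lem:hat} show that $\Sigma_\lambda$ is stable under the following moves:
\begin{enumerate}[label=(\roman*)]
\item star operations;
\item $\sigma\mapsto\sigma s_i$, when $\sigma(i+1)-\sigma(i)\geq2$;
\item $\sigma\mapsto\sigma^\circ$, when $\sigma(1)\neq1$.
\end{enumerate}
For a partition $\nu$, let $\bz_\nu$ be the concatenation of the \emph{columns} $(\nu'_j-1,\ldots,1,0)$ for $j=1,2,\ldots$. Labels strictly decrease at a descent of a permutation. Since $D(\zeta)=D(w_\lambda)$, equation \eqref{eq:zeta} forces the label word of $\zeta$ to be $\bz_\lambda$.

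Let $\sigma\in\Cat(\lambda)$. To each pair $(\bz,\nu)$ in its run of \eqref{eq:cat}, attach the word $\bz\bz_\nu$. The first of these words is the label word of $\sigma$ and the last is that of $\zeta$. We claim that each is the label word of a permutation, and that each of these permutations is obtained from the next one by moves (i)--(iii).

Consider a step from $(\bz a,\nu)$, assuming that $\bz a\bz_\nu$ is a label word. Put $j=\nu_{a+1}+1$. The first $j-1$ columns of $\bz_\nu$ contain $a$, and the later ones contain only smaller labels. Up to Knuth equivalence, a letter commutes with any strictly decreasing word containing it. Knuth moves on a label word are star operations on its permutation. So we may use (i) to move our $a$ to the front of the $j$-th column, which may be empty. In the first case of \eqref{eq:cat} we have $\nu'_j=a$, and the resulting word is $\bz\bz_{\nu^+}$, as required.

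In the second case we move this $a$ on to the end of the word, past smaller labels. Such an exchange can involve consecutive letters of the permutation only if our $a$ is the leftmost $a$ and passes an $a-1$. If $j>1$, it is not the leftmost $a$. Suppose $j=1$. We have $\lambda_{a+1}>0$, since otherwise this letter would never be removed. So the second case occurs only if $a\geq1$ and $\nu_a=0$, and then $\bz_\nu$ contains no $a-1$. Thus every exchange preserves labels and is inverse to a move (ii). For the same reasons our letter is not the leftmost $0$, so it is not the letter $1$ of the permutation. Moving it from the end to the front is therefore inverse to a move (iii). By Lemma \ref{lem:hat}(2), the result has label word $(a+1)\bz\bz_\nu$. This proves the claim.

Since $\zeta\in\Sigma_\lambda$, we get $\Cat(\lambda)\subseteq\Sigma_\lambda$. Equality follows from \eqref{eq:count} and \S\ref{sec:left}.
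\end{proof}

The proof also shows that $\cE_\lambda$ is the smallest submodule spanned by basis elements that contains $\Delta_\zeta$.

\subsection{The coefficients $\mu(y,w)$}
It remains to prove part (4). If $\sP(y)=\sP(w)$ and $b(y)\neq b(w)$, then $\mu(y,w)$ and $\mu(\wh{\sigma_y},\wh{\sigma_w})$ both vanish for reasons of degree. So assume $b(y)=b(w)$. If $\sQ(y)=\sQ(w)$, the same operations take $y$ and $w$ to their insertion words, and (K3) gives the result.

Suppose $\sQ(y)\neq\sQ(w)$. If $(u,p)$ is a state in the insertion of $w$, then the insertion of $u$ reaches $(u,p)$ without a bump. So $\sP(u)=\sP(w)$, and $c(u)$ counts the remaining bumps. Run the algorithm on $y,w,\wh{\sigma_y},\wh{\sigma_w}$ for as long as all four take the same steps, and replace them by the elements reached. This preserves the insertion words and the relations between the four elements. By (K3) it also preserves both values of $\mu$.

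After possibly exchanging $y$ and $w$, we may therefore assume that some $p$ lies in $D(y)\setminus D(w)$. Then $\mu(y,w)$ is the coefficient of $C_y$ in $C_wC_p$. If $\deg y\neq\deg w$, it is zero and the insertion words differ. Otherwise the insertion words have the same degree $k$, and the coefficient can be read in $F_k/F_{k+1}$. By part (3) it is zero when $\sP(y)\neq\sP(w)$. When $\sP(y)=\sP(w)$, it equals $\mu(\wh{\sigma_y},\wh{\sigma_w})$ by part (3) and \eqref{eq:action}. This completes the proof of Theorem \ref{thm:main}.

\section{Sign insertion and duality}\label{sec:dual}

For $\sigma\in\Sym_n$ let $\sigma^\vee=[\sigma(n),\ldots,\sigma(1)]$. Then $\cc(\sigma^\vee)=\binom n2-\cc(\sigma)$, and $i\in D(\sigma)$ if and only if $n-i\notin D(\sigma^\vee)$. Reversal turns the star operation centered at $p$ into the one centered at $n+1-p$. Also, by Lemma \ref{lem:hat}(2),
\begin{equation}\label{eq:rev}
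\wh{(\sigma^\circ)^\vee}\,\omega=\wh{\sigma^\vee}\qquad\text{if }\sigma(1)\neq1.
\end{equation}
Let $\iota$ be the $\cA$-linear anti-automorphism of $H$ with $\iota(\omega)=\omega$ and $\iota(T_i)=-T_{n-i}^{-1}$. It preserves $H^+$, and $\iota(C_i)=[2]-C_{n-i}$. The following theorem is the duality of $\mathscr R_{1^n}\cong\cE$ conjectured in \cite{Bl11}. It is reminiscent of the symmetries of Lusztig's periodic $W$-graph \cite{Lu80}, which we do not use.

\begin{thm}\label{thm:dual}
For all $\sigma,\tau\in\Sym_n$ we have $\mu(\wh\sigma,\wh\tau)=\mu(\wh{\sigma^\vee},\wh{\tau^\vee})$. The bilinear form on $\cE$ defined by
\[\langle\Delta_\sigma,\Delta_\tau\rangle=(-1)^{\ell(\wh\sigma)}\delta_{\sigma,\tau^\vee}\]
satisfies $\langle\phi,\psi h\rangle=\langle\phi\,\iota(h),\psi\rangle$ for all $\phi,\psi\in\cE$ and $h\in H^+$.
\end{thm}
\begin{proof}
Let $\{f_\sigma\}$ be the basis of $\cP/Z\cP$ dual to $\{\Delta_\sigma\}$. Transposing \eqref{eq:action} gives $C_if_\sigma=0$ if $i\notin D(\sigma)$, and
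\[C_if_\sigma=[2]f_\sigma+\sum_{\tau:\,i\notin D(\tau)}\mu(\wh\sigma,\wh\tau)f_\tau\qquad\text{if }i\in D(\sigma).\]
It also gives $\omega f_{\tau^\circ}=f_\tau$ if $\tau(1)\neq1$, and $\omega f_{\tau^\circ}=0$ otherwise.

Make $\cP/Z\cP$ a right $H^+$-module by $f\cdot h=\iota(h)f$, and put $m_{\wh\sigma}=(-1)^{\ell(\wh{\sigma^\vee})}f_{\sigma^\vee}$. If $i\in D(\sigma)$, then $m_{\wh\sigma}\cdot C_i=[2]m_{\wh\sigma}$. Since $\mu$ vanishes on pairs whose lengths have the same parity, for $i\notin D(\sigma)$ we get
\begin{equation}\label{eq:dualaction}
m_{\wh\sigma}\cdot C_i=\sum_{\tau:\,i\in D(\tau)}\mu(\wh{\sigma^\vee},\wh{\tau^\vee})\,m_{\wh\tau}.
\end{equation}
This gives condition (a) of Definition \ref{def:graph}. Condition (b) follows from (K2), because reversal respects star operations. Condition (c) follows from the formula for $\omega$ and \eqref{eq:rev}, because multiplication by $\omega$ preserves length. So we have a graph module on $\wh\Sym_n$.

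By Corollary \ref{cor:unique}, the map $\eta\colon\Delta_\sigma\mapsto m_{\wh\sigma}$ is an isomorphism of right $H^+$-modules. The form in the statement is $\langle\phi,\psi\rangle=\phi(\eta(\psi))$, so it has the required property. Comparing \eqref{eq:action} with \eqref{eq:dualaction} proves the identity for $\mu$ whenever $D(\sigma)\neq D(\tau)$.

For arbitrary $\sigma\neq\tau$, run sign insertion on $\wh\sigma$ and $\wh\tau$ for as long as they take the same steps. By (K3) and \eqref{eq:rev}, neither side of the identity changes. Since $c(\wh\sigma)\neq c(\wh\tau)$, we reach a pair with different descent sets. The case $\sigma=\tau$ is trivial.
\end{proof}

In our conventions, Blasiak's $\mathscr R_\lambda$ is the cellular quotient of $\mathscr R_{1^n}$ with basis $\{C_{\wh\tau}\mid\tau^\vee\in\Cat(\lambda)\}$.

\begin{cor}\label{cor:dual}
For every $x\in X_\lambda$, the form of Theorem \ref{thm:dual} induces a perfect pairing between $M_x$ and $\mathscr R_\lambda$, under which their Kazhdan-Lusztig bases are dual up to sign.
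\end{cor}
\begin{proof}
Identify $M_x$ with $\cE_\lambda$ by Theorem \ref{thm:main}(3). The orthogonal complement of $\cE_\lambda$ is the submodule spanned by the $\Delta_\tau$ with $\tau^\vee\notin\Cat(\lambda)$, and the quotient of $\cE$ by it is $\mathscr R_\lambda$.
\end{proof}

\end{document}
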